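\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sP}{\mathscr P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\dW}{d_{\mathrm{Wass}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\negl}{\mathrm{negl}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\logit}{logit}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

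\title{Optimal normal approximation for sparse exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Fang, Liu, Shao and Zhao proved a central limit theorem (CLT) for the number of edges of a dense exponential random graph with positive subgraph coefficients in the subcritical region. We extend it to models whose edge density $\rho_n$ tends to zero while the interaction stays of order one. For arbitrary subgraphs with nonpositive coefficients, the CLT holds whenever the mean-field variational problem has a unique maximizer and this maximizer is constant. The Kolmogorov and Wasserstein errors have exact order $1/(n\sqrt{\rho_n})$. The density may be as small as $n^{-1/m+\varepsilon}$, where $m$ is the largest $2$-density of the subgraphs. For cliques and cycles, $n^\varepsilon$ can be replaced by a power of $\log n$. We also obtain the asymptotic variance, a total variation bound, and the same rate for subgraph counts. The proof combines Stein's method with derivative estimates for Glauber dynamics that need neither monotonicity nor Dobrushin's condition.

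\section{Introduction}

An exponential random graph model (ERGM) weights a network by the numbers of small subgraphs that it contains. We use the formulation of \citet{BBS} and \citet{CD}. Fix simple graphs $H_1,\dots,H_k$ without isolated vertices, where $H_j$ has $v_j$ vertices and $e_j$ edges. The graph $H_1$ is a single edge, and $e_j\ge2$ for $j\ge2$. Let $|\Hom(H,G)|$ be the number of injective edge-preserving maps from $H$ to $G$. For $\beta\in\mathbb R^k$, a graph $G$ on $n$ labeled vertices has probability
\begin{equation}\label{ergm}
p_\beta(G)\propto\exp\Big\{\sum_{j=1}^k\beta_jn^{2-v_j}|\Hom(H_j,G)|\Big\}.
\end{equation}
Put
\[
\Psi(u)=\frac{e^u}{1+e^u},\qquad \Phi_\beta(y)=\sum_{j=1}^k\beta_je_jy^{e_j-1},\qquad \varphi_\beta(y)=\Psi(2\Phi_\beta(y)).
\]
A parameter with $\beta_2,\dots,\beta_k\ge0$ is called subcritical if $\varphi_\beta$ has a unique fixed point $p$ and $\varphi_\beta'(p)<1$.

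For fixed subcritical $\beta$, \citet[Theorem 3.1]{FLSZ} proved that the number of edges is asymptotically normal. Their Kolmogorov and Wasserstein bounds are $O(n^{-1/4})$, and $O(n^{-1/2})$ in Dobrushin's region. \citet{Win} obtained the rate $n^{-1/2+\varepsilon}$ and treated low-temperature phases; see also \citet{MW}. \citet{LLLa} reached the optimal rate $n^{-1}$, and allowed negative coefficients in Dobrushin's region or as small perturbations. Critical points were studied by \citet{LSSX} and \citet{MZ}. In all these works the graph is dense.

To obtain an edge density of order $\rho_n\to0$, one takes $2\beta_1\approx\log\rho_n$. The graph $H_j$ then affects the edge density at leading order when $\beta_j\asymp\rho_n^{1-e_j}$. Unbalanced positive coefficients of this size fill up the graph (Remark \ref{rem:sharp}), so the main case is that of negative coefficients. These models are the exponential tilts associated with lower tails of subgraph counts, for which \citet{Zhao} and \citet{KS} give first-order results. \citet{CoDe} describe the typical structure of a different class of sparse ERGMs.

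The closest result on fluctuations that we know is that of \citet{LLLb}, for a two-star penalty combined with a triangle reward. When the mean degree diverges and the penalty is of order one, they prove a CLT under a smallness condition on the penalty. Their error bound is the inverse square root of the mean degree, which improves to the optimal order when there is no triangle term. They also treat bounded mean degree, which we do not.

In this paper we prove a CLT with the optimal rate for general $H_1,\dots,H_k$ (Theorem \ref{thm:ergm}). For nonpositive coefficients it covers the whole replica symmetric phase, that is, all parameters at which the variational problem has a unique maximizer and this maximizer is constant. For trees, even cycles and complete bipartite graphs, this means all nonpositive values of the rescaled coefficients. The theorem of \citet{FLSZ}, with the rate $n^{-1}$, is a special case with $\rho_n=1$.

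The main difficulty is that $\varphi_\beta'(p)$ may be far below $-1$. The usual coupling of two Glauber chains then expands, and the signs of the influences have to be retained. We do this by differentiating the semigroup, in the spirit of \citet{HS}. The discrete derivative satisfies a linear equation in which each coordinate sees a slightly different dynamics, and a change of measure removes this difference. What remains is a product of random matrices along one trajectory. We control its $\ell^\infty$ norm through a spectral estimate.

Other parts of the proof build on known ideas. Glauber dynamics was used in Stein's method for ERGMs by \citet{RR}, \citet{GN} and \citet{FLSZ}. Trapping the dynamics between two product measures goes back to \citet{BBS}. Bounding the variance of a Stein kernel by second derivatives is due to \citet{Cha}, and our counting of gradients follows the principle of \citet{ChDe}.

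As in \citet{FLSZ}, we first give a theorem for nonlinear exponential families (Section \ref{sec:gen}) and then apply it to the ERGM (Section \ref{sec:ergm}). The proofs are in Sections \ref{sec:pfgen} and \ref{sec:pfergm}.

\section{A CLT for sparse nonlinear exponential families}\label{sec:gen}

Let $\cI$ be a set of $N$ elements, where $N\to\infty$, and fix an integer $d\ge2$. All polynomials in $x\in\mathbb R^{\cI}$ are multilinear and of degree at most $d$. Thus $\partial_i$ agrees on $\{0,1\}^{\cI}$ with the difference $\Delta_i$ between the values at $x_i=1$ and $x_i=0$. We write $\partial_S=\prod_{i\in S}\partial_i$ and $|x|=\sum_ix_i$, and we identify a number with the corresponding constant vector. For a matrix, $\|\cdot\|_\infty$ is the largest absolute row sum.

Let $Y\in\{0,1\}^{\cI}$ have the law
\[
\PP(Y=y)=e^{g(y)}/\mathcal Z,\qquad g(x)=\theta|x|+Q(x),
\]
where $Q$ has no constant or linear terms. We assume that $g$ is invariant under a transitive group of permutations of $\cI$. Let $f$ be a polynomial with nonnegative coefficients. Let $P$ be a polynomial with $P(0)=0$ whose coefficients dominate those of $f$ and the absolute values of those of $Q$. For $w\in[0,1]^{\cI}$ and $p\in(0,1)$, define
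\begin{gather*}
q_i(w)=\Psi(\partial_ig(w)),\qquad \bar A=p(1-p)\nabla^2g(p),\\
\cF(w)=g(w)-\sum_i\big[w_i\log w_i+(1-w_i)\log(1-w_i)\big].
\end{gather*}
Then $q_i(Y)$ is the conditional probability of $Y_i=1$ given the other coordinates. By symmetry, $\bar A\one=\lambda\one$ for some number $\lambda$.

In the following conditions $K\ge2$ and $\varepsilon>0$ are fixed, while $p$ and $\Lambda$ may depend on $N$.
\begin{itemize}
\item[(C1)] $p\le1-1/K$, $(\log N)^{100d}\le\Lambda\le Np$ and $\partial_iP(p)\le K$. For $|S|\ge2$,
\[
\partial_SP(p)\le K/\Lambda,\qquad p\sum_j\partial_j\partial_SP(p)\le KN^{-\varepsilon}.
\]
\item[(C2)] $|q_i(p)-p|\le Kp/\Lambda$, and $q_i(x)\le Kp$ for all $x\in\{0,1\}^{\cI}$.
\item[(C3)] $\|e^{t(\bar A-I)}\|_\infty\le Ke^{-t/K}$ for all $t\ge0$.
\item[(C4)] Every sequence of vectors $w\in[0,1]^{\cI}$ with $w\le Kp$, $\|q(w)-w\|_\infty=o(p)$ and $\cF(w)\ge\cF(p)-o(Np)$ satisfies $\|w-p\|_\infty=o(p)$.
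\end{itemize}
Let $Z\sim N(0,1)$, and let $\dK$, $\dW$ and $d_{\rm TV}$ be the Kolmogorov, Wasserstein and total variation distances. Throughout the paper $N$ is large, and $C,c$ are positive constants that may depend on the sequence of models but not on $N$.

\begin{theorem}\label{thm:gen}
Assume {\rm(C1)--(C4)} and $\partial_if(p)=1$ for all $i$. Let $\mu=\E f(Y)$, $\sigma^2=\Var f(Y)$ and $W=(f(Y)-\mu)/\sigma$. Then $\sigma^2\sim Np(1-p)/(1-\lambda)\asymp Np$, and
\begin{equation}\label{be}
\dK(W,Z)+\dW(W,Z)\le C/\sigma .
\end{equation}
If $f(x)=|x|$, then both distances are at least $c/\sigma$. In this case, with $s=\lfloor\mu-\sigma^2\rfloor$,
\begin{gather}
d_{\rm TV}\big(|Y|-s,\ \mathrm{Poisson}(\mu-s)\big)\le C/\sigma,\label{tv}\\
\mu=Np\,(1+O(\Lambda^{-1})),\qquad \sigma^2=\frac{Np(1-p)}{1-\lambda}\,(1+O(\Lambda^{-1})).\label{mv}
\end{gather}
\end{theorem}

\begin{remark}
Condition (C1) says that each influence is small, although their sum may be large. Condition (C3) is linear stability of the mean-field equation $\dot w=q(w)-w$ at $p$. It allows large negative eigenvalues of $\bar A$. Condition (C4) is the only one that excludes competing phases.
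\end{remark}

\section{Normal approximation for sparse ERGMs}\label{sec:ergm}

Let $\beta=\beta(n)$ in \eqref{ergm}. Let $Y$ be the vector of the $N=\binom n2$ edge indicators, and $G_Y$ the graph. Fix $d\ge\max(2,e_1,\dots,e_k)$. The density scale $\rho_n\in(0,1]$ either tends to $\rho=0$ or is identically equal to $\rho=1$. We first make three assumptions on the scaling.
\begin{itemize}
\item[(A1)] $\beta_1-\frac12\log\rho_n\to b_1\in\mathbb R$, and $\beta_j\rho_n^{e_j-1}\to b_j\in\mathbb R$ for $j\ge2$.
\item[(A2)] The conditional probability of an edge, given the rest of the graph, is always at most $C\rho_n$.
\item[(A3)] For $j\ge2$ and each $J\subset H_j$ with at least two edges and no isolated vertices, put $\omega_{j,J}=|\beta_j|n^{2-v(J)}\rho_n^{e_j-e(J)}$. For some $\varepsilon>0$ we have $\omega_{j,J}\le n^{-\varepsilon}$ whenever $e(J)<e_j$. Moreover,
\[
\Lambda_n:=\min\big\{n,\ n^2\rho_n,\ \min_{j,J}\omega_{j,J}^{-1}\big\}\ge(\log n)^{101d}.
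\]
\end{itemize}
Given (A1), assumption (A2) holds if $\beta_2,\dots,\beta_k$ are bounded above. For (A3), let $m$ be the maximum of $(e(J)-1)/(v(J)-2)$ over all the graphs $J$ above. By (A1), $\omega_{j,J}\le Cn^{2-v(J)}\rho_n^{1-e(J)}$. Hence (A3) holds in each of the following cases:
\begin{itemize}
\item $\rho_n\ge n^{-1/m+\varepsilon}$ for some $\varepsilon>0$;
\item $\rho_n\ge n^{-1/m}(\log n)^{102d}$ and each $H_j$, $j\ge2$, is strictly $2$-balanced, meaning that only $J=H_j$ maximizes the ratio among its subgraphs (cliques and cycles are examples);
\item $\rho_n\ge n^{-2}(\log n)^{102d}$ and $\beta_2,\dots,\beta_k$ are bounded.
\end{itemize}

Next we describe the phase. Let $I_1(y)=y\log y+(1-y)\log(1-y)$ and $I_0(y)=y\log y-y$. For a bounded symmetric measurable $w:[0,1]^2\to[0,1/\rho]$, with homomorphism densities $t(H,w)$, put
\[
\cL(w)=\sum_{j=1}^kb_jt(H_j,w)-\frac12\int I_\rho(w).
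\]
\begin{itemize}
\item[(A4)] $\cL$ has a unique maximizer, and it is a constant $a$.
\end{itemize}
Let $\Psi_\rho(u)=e^u/(1+\rho e^u)$, and let $d_x$ denote the degree of a vertex $x$. Then $a\in(0,1/\rho)$ is a fixed point of both maps
\[
\varphi(y)=\Psi_\rho(2\Phi_b(y)),\qquad
\chi(y)=\Psi_\rho\Big(\sum_{j=1}^kb_j\sum_{x\in V(H_j)}d_x\,y^{d_x-1}a^{e_j-d_x}\Big).
\]
The map $\chi$ describes the degree of one vertex in a background of density $a$. The last assumption turns out to be automatic in the two main cases.
\begin{itemize}
\item[(A5)] $\varphi'(a)<1$, $\chi'(a)<1$, and $a$ is the only fixed point of $\chi$ in $(0,1/\rho)$.
\end{itemize}
By (A1), $\varphi_\beta(\rho_ny)/\rho_n\to\varphi(y)$ locally in $C^1$. Since $\varphi'(a)<1$, the map $\varphi_\beta$ has a locally unique fixed point $p=p_n\sim a\rho_n$. Put
\[
\mu_n=\E|Y|,\qquad \hat\sigma_n^2=\Var|Y|,\qquad \sigma_n^2=\frac{Np(1-p)}{1-\varphi_\beta'(p)}\asymp n^2\rho_n .
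\]
Our main result is the following.

\begin{theorem}\label{thm:ergm}
Assume {\rm(A1)--(A5)}, and let $d_*$ be $\dK$ or $\dW$. Then
\begin{equation}\label{main}
\frac{c}{n\sqrt{\rho_n}}\le d_*\Big(\frac{|Y|-\mu_n}{\hat\sigma_n},Z\Big)\le\frac{C}{n\sqrt{\rho_n}} .
\end{equation}
With $s=\lfloor\mu_n-\hat\sigma_n^2\rfloor$, the total variation distance between $|Y|-s$ and $\mathrm{Poisson}(\mu_n-s)$ is at most $C/(n\sqrt{\rho_n})$. Moreover, $\mu_n=Np(1+O(\Lambda_n^{-1}))$ and $\hat\sigma_n^2=\sigma_n^2(1+O(\Lambda_n^{-1}))$, so that
\begin{equation}\label{explicit}
d_*\Big(\frac{|Y|-\mu_n}{\sigma_n},Z\Big)\le C\Big(\frac1{n\sqrt{\rho_n}}+\frac1{\Lambda_n}\Big).
\end{equation}
\end{theorem}

\begin{corollary}[Range of parameters]\label{cor:range}
The conclusions of Theorem \ref{thm:ergm} hold in the following cases.
\begin{itemize}
\item[\rm(i)] {\rm(A1)--(A4)} hold and $b_2,\dots,b_k\le0$.
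\item[\rm(ii)] {\rm(A1)--(A3)} hold, $b_2,\dots,b_k\le0$, and each $H_j$ with $b_j<0$ satisfies Sidorenko's inequality $t(H_j,w)\ge(\int w)^{e_j}$.
\item[\rm(iii)] $\beta$ is fixed and subcritical. Here $\rho_n=1$, and the bound in \eqref{explicit} is $C/n$.
\end{itemize}
\end{corollary}

\begin{proof}
In (i), $\varphi$ and $\chi$ are nonincreasing, which gives (A5).

In (ii), Jensen's inequality gives $\cL(w)\le\cL(\int w)$, with equality only for constant $w$. On constants, $\cL$ is strictly concave and has an interior maximum. So (A4) holds.

In (iii), (A1)--(A3) hold with $\Lambda_n\asymp n$. All maximizers of $\cL$ are constant by \citet[Theorem 4.1]{CD}, and subcriticality gives (A4). Finally, $\chi(y)\le\varphi(y)<y$ for $y>a$, and $\chi(y)\ge\varphi(y)>y$ for $y<a$. Also $\chi'(a)\le\varphi'(a)<1$.
\end{proof}

Trees, even cycles and complete bipartite graphs satisfy Sidorenko's inequality \citep{Sid}. For arbitrary graphs with $\rho=0$ and $b_2,\dots,b_k\le0$, a simple sufficient condition for (A4) is $2\sum_{j\ge2}|b_j|e_j(e_j-1)e^{2b_1(e_j-1)}<1$. Indeed, truncating $w$ at $e^{2b_1}$ increases $\cL$, and the condition makes $\cL$ strictly concave on $\{w\le e^{2b_1}\}$. Corollary \ref{cor:range}(i) needs no such smallness.

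\begin{example}
Let $\rho_n=n^{-\gamma}$ with $0<\gamma<1$. Give each edge the weight $\alpha+\log\rho_n$ in the exponent, each two-star the weight $-u$ with $u=B/(n\rho_n)$ and $B>0$, and each triangle a weight in $[0,2u]$. This is the balance line of \citet{LLLb}, who assume $2Be^\alpha<1$ but allow triangle weights up to $3u$. A new edge creates at least twice as many two-stars as triangles, so (A2) holds. The triangle has $b_j=0$. Corollary \ref{cor:range}(ii) therefore gives the rate $n^{-1+\gamma/2}$ for every $\alpha$ and $B$. Their rate in the presence of a triangle term is $n^{-(1-\gamma)/2}$.
\end{example}

\begin{remark}\label{rem:sharp}
1. The range of densities cannot be lowered by more than a logarithmic factor for the edge--triangle model. Suppose that $b_2<0$ and $\rho_n=o(n^{-1/2})$. By (A2), two given vertices have a common neighbor with probability $O(n\rho_n^2)=o(1)$. Hence $\mu_n\sim N\rho_ne^{2b_1}$, whereas $a<e^{2b_1}$, and the formula for the mean fails.

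2. Some assumption like (A2) is necessary. Suppose that $\rho=0$, that $\beta_2,\dots,\beta_k\ge0$, and that $b_j>0$ for some $j\ge2$. Omitting a fixed fraction of the edges of the complete graph then costs at least $cn^2/\rho_n$ in the subgraph terms and gains only $O(n^2\log(1/\rho_n))$. So $|Y|/N\to1$ in probability.

3. We do not prove a CLT in the window $\rho_n\asymp n^{-1/m}$, within the logarithmic gap above it, or when the maximizer is not constant. In the window the first-order theory already changes; see \citet{JPPS} and \citet{KP}.
\end{remark}

\begin{corollary}[Subgraph counts]\label{cor:sub}
Assume {\rm(A1)--(A5)}. Let $H$ have $v$ vertices, none of them isolated, and $e$ edges, where $2\le e\le d$. Suppose that $n^{v-2}\rho_n^{e-1}\ge(\log n)^{101d}$, and that $n^{v(J)-2}\rho_n^{e(J)-1}\ge n^\varepsilon$ for all $J\subset H$ with $2\le e(J)<e$. Then the standard deviation of $|\Hom(H,G_Y)|$ is asymptotic to $2en^{v-2}p^{e-1}\sigma_n$. The standardized count is within $C/(n\sqrt{\rho_n})$ of $Z$ in both $\dK$ and $\dW$.
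\end{corollary}

\section{Proof of Theorem \ref{thm:gen}}\label{sec:pfgen}

Put
\[
\kappa=\Lambda^{-1/2},\qquad \delta=\kappa^{1/3},\qquad t_*=(\log N)^2,\qquad \gamma=1/K\le1/2.
\]
A quantity is \emph{negligible}, written $\negl$, if it is $O(N^{-D})$ for every $D$, uniformly in the indices involved. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Write $Q=Q^+-Q^-$, where $Q^\pm$ have nonnegative coefficients dominated by those of $P$. By (C1), all coefficients of $P$ are at most $K$.

Let $x^i$ be $x$ with coordinate $i$ flipped, and let $x^{ij}=(x^i)^j$. For a matrix $M$, let $\|M\|_*=\max(\|M\|_\infty,\|M^{\sf T}\|_\infty)$. This norm is submultiplicative, and $\|M\|_\op\le\|M\|_*\le N^{1/2}\|M\|_\op$.

Steps 2 and 3 show that Glauber dynamics stays between two nearly equal product measures. Steps 4 and 5 bound the derivatives of its semigroup. Step 6 applies Stein's method, and Step 7 proves \eqref{mv}.

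\step{Step 1: Preliminaries.}
If $R$ has nonnegative coefficients and $x,y\ge0$, then
\begin{equation}\label{elem}
R(bx)\le b^dR(x)\quad(b\ge1),\qquad \sum_jy_j\partial_jR(x)\le R(x+y).
\end{equation}
Let $V$ have independent Bernoulli coordinates with mean vector $w$. Suppose that $R(w)\le r$, and that $\partial_SR(w)\le r'\le r$ for all $S\ne\emptyset$. The main theorem of \citet{KV} gives, w.o.p.,
\begin{equation}\label{kv}
|R(V)-R(w)|\le C(rr')^{1/2}(\log N)^{2d}.
\end{equation}
When $r=O(1)$ and $r'=O(\kappa)$, the right-hand side is $o(\delta)$.

We also use the continuous-time form of the inequality of \citet{Fre}. If a martingale $M$ starts at zero, has jumps at most $b$ and has predictable variation at most $v$, then $\PP(\sup|M|\ge u)\le2e^{-u^2/(2v+2bu)}$. For $b=O(\kappa)$, $v=O(\kappa t_*)$ and $u=\delta$, this bound is negligible.

Call $x\in\{0,1\}^{\cI}$ \emph{tame} if
\[
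\partial_iP(x+p)\le K_0\ \text{ for all }i,\qquad \partial_SP(x+p)\le\kappa\ \text{ for }|S|\ge2 .
\]
Tameness is preserved by decreasing $x$. For a large constant $K_0$, \eqref{kv} shows that a product vector with means at most $2Kp$ is tame w.o.p. By (C2), $Y$ is stochastically dominated by such a vector, so $Y$ is tame w.o.p. If $x$ is tame, then $x^i$ satisfies the same bounds up to a factor $2$.

Define $A_{ij}(x)=\Delta_iq_j(x)$. At tame states and their neighbors, $\partial_ig=\log p+O(1)$. Hence $q_i\asymp p$ and $1-q_i\asymp1$ there. Since $|\Psi'|,|\Psi''|\le\Psi$, Taylor's formula gives
\begin{equation}\label{A}
A_{ij}=q_j(1-q_j)\partial_{ij}g+O\big(p(\partial_{ij}P)^2\big),\qquad |A_{ij}|\le Cp\,\partial_{ij}P\le Cp\kappa,\qquad \|A\|_*\le C.
\end{equation}
In the same way, $|\Delta_i\Delta_jq_l|\le Cp(\partial_{ijl}P+\partial_{il}P\,\partial_{jl}P)$. By \eqref{elem},
\begin{equation}\label{A2}
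\max_i\ p\sum_{j,l}|\Delta_i\Delta_jq_l|\le C .
\end{equation}

In Glauber dynamics $(X_t)$, each coordinate has a rate-one Poisson clock with independent uniform marks. When clock $i$ rings with mark $U$, coordinate $i$ is set to $1\{U\le q_i(X_{t-})\}$. The process is reversible with respect to the law of $Y$. Its semigroup is denoted by $\sP_t$, and its generator and Dirichlet form are
\[
LG=\sum_i(q_i-x_i)\Delta_iG,\qquad
\mathcal E(G,G')=\sum_i\E\big[q_i(1-q_i)\Delta_iG\,\Delta_iG'\big].
\]
In expectations like the last one, functions are evaluated at $Y$.

If a property of $(X_0,X_t)$ holds w.o.p. uniformly in $t\le t_*$, then w.o.p. it holds for all $t\le t_*$ simultaneously. Indeed, with probability $1-O(N^{3-D})$ no interval of a grid of mesh $N^{-D}$ contains two rings, and then every visited state is seen at a grid point. The same argument applies to bounds with a deterministic centering whose time derivative is polynomially bounded.

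\step{Step 2: The equilibrium state.}
Call a random vector $X$ \emph{$\eta$-flat} if it has a coupling with vectors $V^-$ and $V^+$, each with i.i.d.\ Bernoulli coordinates, of means $p(1-\eta)$ and $p(1+\eta)$, such that $V^-\le X\le V^+$ w.o.p. Increasing $\eta$ preserves this property.

\begin{lemma}\label{lem:flat}
There is $\eta=\eta_N\to0$, with $\eta\ge\kappa^{1/4}$, such that $Y$ is $\eta$-flat.
\end{lemma}

\begin{proof}
Take $X_0=Y$, and put $w=q(X_0)\le Kp$ and $y=X_{t_*}$. The path is tame up to time $t_*$ w.o.p. Consider the martingale
\[
M_t=\partial_ig(X_t)-\partial_ig(X_0)-\int_0^tL\partial_ig(X_s)\,ds.
\]
At a tame state $x$ its jumps are at most $\kappa$. Its predictable variation grows at rate at most $\kappa\sum_j(x_j+Kp)\partial_{ij}P(x)\le C\kappa$. Hence $|M_t|\le\delta$ w.o.p.

By reversibility, the same holds for the corresponding variable $\tilde M_t$ of the path reversed on $[0,t]$. As in \citet{LZ}, $\partial_ig(X_t)-\partial_ig(X_0)=(M_t-\tilde M_t)/2$. Thus, w.o.p.,
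\begin{equation}\label{frozen}
|\partial_ig(X_t)-\partial_ig(X_0)|\le\delta\qquad(i\in\cI,\ t\le t_*).
\end{equation}
Let $U_i$ be the last mark of clock $i$ before $t_*$, or a fresh uniform variable if there is none. The $U_i$ are i.i.d.\ and independent of $X_0$. All clocks ring w.o.p., so w.o.p.
\begin{equation}\label{sand}
1\{U_i\le w_i(1-2\delta)\}\le y_i\le1\{U_i\le w_i(1+2\delta)\}\qquad(i\in\cI).
\end{equation}
Given $X_0$, apply \eqref{kv} to the two product vectors in \eqref{sand}, treating positive and negative coefficients separately. We obtain, w.o.p., $|y|\le CNp$ and
\[
\partial_ig(y)=\partial_ig(w)+O(\delta),\qquad
|Q(y)-Q(w)|+\Big|\sum_i\partial_iQ(X_0)(y_i-w_i)\Big|\le C\delta Np .
\]
Note that $\logit w_i=\partial_ig(X_0)=\theta+\partial_iQ(X_0)$. Let $\pi_w$ be the product law with means $w$. The last display and \eqref{frozen} give
\begin{equation}\label{fp}
\partial_ig(w)=\logit w_i+O(\delta),\qquad g(y)=\cF(w)+\log\pi_w(y)+O(\delta Np).
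\end{equation}
In particular, $\|q(w)-w\|_\infty\le C\delta p$.

We now replace $w$ by an element of a small deterministic set. Put $\vartheta=\kappa^{1/d}$. For a fixed $w\le Kp$, let $\xi$ be a product Bernoulli vector with means $\vartheta w$. Apply \eqref{kv} to $\partial_iQ^\pm(\cdot/\vartheta)$, with $r=O(1)$ and $r'=O(\vartheta^{-d}/\Lambda)=O(\kappa)$. Together with Markov's inequality, this shows that some $\xi\in\{0,1\}^{\cI}$ satisfies
\[
|\xi|\le2K\vartheta Np,\qquad \partial_ig(\xi/\vartheta)=\partial_ig(w)+O(\delta)\quad(i\in\cI).
\]
Set $\tilde w_i=\Psi(\partial_ig(\xi/\vartheta))$. There are at most $\exp(C\vartheta Np\log N)$ possible vectors $\tilde w$. On the event \eqref{fp} we have $\logit\tilde w_i=\logit w_i+O(\delta)$. So $\pi_w$ may be replaced by $\pi_{\tilde w}$ in \eqref{fp}.

By Jensen's inequality, $\mathcal Z\ge e^{\cF(p)}$. If $\cF(w)<\cF(p)-Np/\log N$, then, outside a negligible event, $y$ therefore satisfies
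\[
e^{g(y)}/\mathcal Z\le\exp(-Np/\log N+C\delta Np)\,\pi_{\tilde w}(y)
\]
for one of the vectors $\tilde w$. Since $y$ has the law of $Y$, we can sum this inequality over $y$ and $\tilde w$. The total is negligible, because $\delta+\vartheta\log N=o(1/\log N)$ and $Np\ge\Lambda$.

Thus $\cF(w)\ge\cF(p)-Np/\log N$ w.o.p. By (C4), $\|w/p-1\|_\infty$ is w.o.p. bounded by a deterministic sequence tending to zero. Now \eqref{sand} shows that $y$ is flat.
\end{proof}

Fix this $\eta$ from now on.

\step{Step 3: Flatness persists.}
We shall also need initial states that are flat but not distributed as $Y$.

\begin{lemma}\label{lem:persist}
If $X_0$ is $\eta$-flat, then $X_t$ is $C\eta$-flat, uniformly in $t\le t_*$.
\end{lemma}

\begin{proof}
We find a constant $T$ such that $X_t$ is $C\eta$-flat for $t\le T$ and $X_T$ is $\eta$-flat. The failure probability will increase by a negligible amount that does not depend on the law of $X_0$. The lemma then follows by iteration.

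Suppose $V^-\le X_0=x\le V^+$, with the clocks and marks independent of these vectors. W.o.p., $x$ is tame and
\begin{equation}\label{mixed}
|\partial_ig(p+b(x-p))-\partial_ig(p)|\le C\eta b\qquad(0\le b\le1,\ i\in\cI).
\end{equation}
Indeed, the expression inside the absolute value is a polynomial in $b$ of degree less than $d$ that vanishes at $0$. It is $O(\eta)$ at $b=1/d,2/d,\dots,1$, by \eqref{kv} and the monotonicity of $\partial_iQ^\pm$. Condition on such an $x$.

Let $\dot w_t=q(w_t)-w_t$ with $w_0=x$, and write $w_t=\bar w_t+pz_t$, where $\bar w_t=p+e^{-t}(x-p)$. Tameness and \eqref{elem} give
\[
p\sum_j|\partial_{ij}g(\bar w_t)-\partial_{ij}g(p)|\le Ce^{-t}.
\]
As long as $\|z_t\|_\infty\le1$, Taylor's formula, \eqref{mixed} and (C2) therefore yield
\[
\dot z_t+z_t=q(w_t)/p-\one=\bar Az_t+O\big(\eta e^{-t}+e^{-t}\|z_t\|_\infty+\|z_t\|_\infty^2+\Lambda^{-1}\big).
\]
For fixed $T$, Gronwall's inequality first gives $\|z_t\|_\infty\le C_T\eta$ on $[0,T]$. The last two error terms are thus $o(\eta)$. By (C3) and Duhamel's formula, for large $N$,
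\[
e^{\gamma t}\|z_t\|_\infty\le C\eta+C\int_0^te^{-s}e^{\gamma s}\|z_s\|_\infty\,ds\qquad(t\le T).
\]
A second use of Gronwall's inequality gives
\begin{equation}\label{ode}
\|q(w_t)/p-\one\|_\infty\le C_1\eta e^{-\gamma t}\qquad(t\le T),
\end{equation}
where $C_1$ does not depend on $T$.

Next we compare $X_t$ with $w_t$. Let $\delta_t=\delta e^{Bt}$, with $B$ a large constant. Start two processes $X^\pm$ at $x$, with the same clocks and marks as $X$, but with the deterministic thresholds $q_i(w_t)\pm p\delta_t$. Their coordinates are independent. Their means are at most $x+3p$ and lie within $p\delta_t/B$ of $w_t$.

By tameness, \eqref{elem} and \eqref{kv}, w.o.p. each of $\partial_iQ^+$ and $\partial_iQ^-$ has values at $X_t^\pm$ within $C\delta_t/B+o(\delta)$ of its value at $w_t$, for all $i$ and $t\le T$. For large $B$, every $y$ with $X_t^-\le y\le X_t^+$ then satisfies $|q_i(y)-q_i(w_t)|\le p\delta_t$. Induction over the rings shows that $X_t^-\le X_t\le X_t^+$. Since $\delta_T=o(\eta)$, \eqref{ode} implies that w.o.p.
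\[
\|q(X_t)/p-\one\|_\infty\le2C_1\eta e^{-\gamma t}\qquad(t\le T).
\]

Finally, remove the conditioning, and run $V^\pm$ forward with the same clocks and marks and with thresholds $p(1\pm2C_1\eta e^{-\gamma t})$. These processes enclose $X_t$ w.o.p. Their coordinates are i.i.d.\ with means $p(1\pm\eta_t)$, where $\eta_t\le(1+4C_1)\eta e^{-\gamma t}$. Choose $T$ with $(1+4C_1)e^{-\gamma T}\le1$.
\end{proof}

\step{Step 4: Stability of the linearized dynamics.}
Call a tame state $x$ \emph{good} if
\[
\|q(x)/p-\one\|_\infty+\|\nabla f(x)-\one\|_\infty+\|A(x)\one-\lambda\one\|_\infty+\big||x|/(Np)-1\big|\le C\eta
\]
and there is a decomposition
\begin{equation}\label{dec}
A(x)=\bar A+B+B',\qquad \|B\|_*\le C,\quad \|B\|_\op\le N^{-\varepsilon/5},\quad \|B'\|_*\le C\eta .
\end{equation}
Here $C$ is a sufficiently large constant. The matrix $B$ is in general not small in the norm $\|\cdot\|_*$.

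\begin{lemma}\label{lem:good}
An $O(\eta)$-flat vector is good w.o.p.
\end{lemma}

\begin{proof}
Let $V^-\le x\le V^+$, and put $D(x)=p(1-p)\nabla^2g(x)$. Let $R$ be any of $\partial_iQ^\pm$, $\partial_if$, $p\sum_j\partial_{ij}Q^\pm$ and $|\cdot|/(Np)$. By \eqref{kv}, $R(V^\pm)=R(p)+O(\eta)$ w.o.p. Monotonicity and \eqref{A} now give the first requirement. They also show that $A(x)-D(x)$ and $D(x)-D(V^-)$ have $*$-norm $O(\eta)$. The same is true of $\E D(V^-)-\bar A$.

It remains to bound the operator norm of $B=D(V)-\E D(V)$, where $V=V^-$. The matrix Efron--Stein inequality \citep[Theorem 4.2]{PMT} states that, for every integer $r\ge1$,
\[
\E\operatorname{tr}B^{2r}\le(4r-2)^r\,\E\operatorname{tr}\mathsf V^r,\qquad
\mathsf V=\frac12\sum_l\E\big[(V_l-V_l')^2\mid V\big](\partial_lD(V))^2,
\]
where $V'$ is an independent copy of $V$. By the last part of (C1) and \eqref{kv}, w.o.p.
\[
\max_l\|\partial_lD(V)\|_\infty\le\max_{i,l}\ p\sum_j\partial_{ijl}P(V)\le N^{-\varepsilon/2}.
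\]
Also $\sum_l(V_l+p)\sum_jp\,\partial_{ijl}P(V)\le C$ when $V$ is tame, by \eqref{elem}. Hence $\|\mathsf V\|_\op\le\|\mathsf V\|_\infty\le CN^{-\varepsilon/2}$ w.o.p., and $\|\mathsf V\|_\op$ is always polynomially bounded. Markov's inequality gives $\PP(\|B\|_\op>N^{-\varepsilon/5})\le C_rN^{1-\varepsilon r/10}$ for every $r$.
\end{proof}

We use the following consequence of Duhamel's formula and Gronwall's inequality. Suppose that the propagators of a linear equation are bounded by $Ce^{-c(t-s)}$ in a submultiplicative norm. If the coefficients are perturbed by $o(1)$ in that norm, then the new propagators are bounded by $Ce^{-c(t-s)/2}$.

\begin{lemma}\label{lem:prop}
Let $(x_t)$ be a piecewise constant path of good states. Let $\partial_tM_{s,t}=M_{s,t}(A(x_t)-I)$ with $M_{s,s}=I$. Then $\|M_{s,t}\|_*\le Ce^{-c(t-s)}$.
\end{lemma}

\begin{proof}
By the preceding observation we may omit $B'$ in \eqref{dec}. Put $u=t-s$, and expand $M_{s,t}$ in its Dyson series in powers of $B$ around $e^{u(\bar A-I)}$. Since $\bar A$ is symmetric, (C3) holds in both $\|\cdot\|_*$ and $\|\cdot\|_\op$. The $r$th term has $*$-norm at most
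\[
Ke^{-\gamma u}\frac{(Cu)^r}{r!}\qquad\text{and at most}\qquad N^{1/2}Ke^{-\gamma u}\frac{(KN^{-\varepsilon/5}u)^r}{r!}.
\]
Use the first bound for $r<5/\varepsilon$. For the other $r$, use the second bound and $N^{1/2}\le N^{\varepsilon r/10}$. The sum is at most $Ce^{-\gamma u/2}$.
\end{proof}

\step{Step 5: Derivatives of the semigroup.}
Let $Y'$ be an independent copy of $Y$. Order $\cI$, and let $Y^{[i]}=(Y_1,\dots,Y_i,Y'_{i+1},\dots,Y'_N)$. Splicing the bounding vectors in the same way shows that each $Y^{[i]}$ is $\eta$-flat.

By Lemmas \ref{lem:persist} and \ref{lem:good}, the dynamics started at $Y^{[i]}$ stays good up to time $t_*$, except with probability at most some negligible $\nu_N$. Let $\cG$ be the set of states from which this exceptional probability is at most $\nu_N^{1/2}$. Its elements are good. By Markov's inequality, each $Y^{[i]}$, and in particular $Y$, belongs to $\cG$ w.o.p.

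Let $\cG'$ consist of those $x\in\cG$ whose neighbors are all in $\cG$. For tame $x$ we have $\PP(Y=x)\le CN\,\PP(Y=x^i)$. Hence $Y\in\cG'$ w.o.p.

\begin{lemma}\label{lem:grad}
For $x\in\cG$, $t\le t_*$, $r\in\{2,\infty\}$ and every function $G$,
\begin{align}
\|\nabla\sP_tG(x)\|_r&\le Ce^{-ct}\,\E_x\|\nabla G(X_t)\|_r+\negl\cdot\|G\|_\infty,\label{g1}\\
\Delta_i\sP_tf(x)&=e^{-(1-\lambda)t}+O(\eta e^{-ct})+\negl,\label{g2}
\end{align}
where $\nabla=(\Delta_i)_i$. Moreover, w.o.p., for all $t\le t_*$,
\begin{equation}\label{g3}
\max_i\ p\sum_j|\Delta_i\Delta_j\sP_tf(Y)|\le Ce^{-ct}+\negl .
\end{equation}
\end{lemma}

\begin{proof}
Let $L^j$ and $L^{ij}$ be the generators obtained from $L$ by replacing $q_l(x)$ with $q_l(x^j)$ and $q_l(x^{ij})$, respectively. Put $u_j=\Delta_j\sP_tG$ and $U_{ij}=\Delta_iu_j$. The product rule is
\[
\Delta_j(G_1G_2)(x)=\Delta_jG_1(x)\,G_2(x)+G_1(x^j)\,\Delta_jG_2(x).
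\]
Applying it once and then twice to $\partial_t\sP_tG=L\sP_tG$ gives
\begin{align}
\partial_tu_j&=L^ju_j+((A-I)u)_j,\label{e1}\\
\partial_tU_{ij}&=L^{ij}U_{ij}+\big((A-I)U+U(A-I)^{\sf T}\big)_{ij}+\Theta_{ij},\label{e2}
\end{align}
where, for $i\ne j$,
\[
\Theta_{ij}=\sum_l\Delta_i\Delta_jq_l\,\big[u_l+(1-2x_j)U_{lj}+(1-2x_i)U_{il}\big].
\]
Since $U_{ii}=0$, equation \eqref{e2} also holds for $i=j$, with $L^{ii}=L$ and $\Theta_{ii}=-2(AU)_{ii}$. Both equations have the form
\[
\partial_tv_\alpha=L^\alpha v_\alpha+(\mathcal K(x)v)_\alpha+\Theta_\alpha,
\]
with $\Theta=0$ in the first.

Let $c_l$ and $c_l^\alpha$ be the rates at which $L$ and $L^\alpha$ flip coordinate $l$. The likelihood ratio of the $L^\alpha$-process with respect to the $L$-process is
\[
R_s^\alpha=\exp\Big\{-\int_0^s\sum_l(c_l^\alpha-c_l)(X_r)\,dr\Big\}\prod_{r\le s:\ X\text{ flips }l\text{ at time }r}\frac{c_l^\alpha}{c_l}(X_{r-}).
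\]
At tame states, $c_l\ge cp$. By \eqref{A}, $\max_l|c_l^\alpha-c_l|\le Cp\kappa$ and $\sum_l|c_l^\alpha-c_l|\le C$. Therefore
\[
\max_l|c_l^\alpha/c_l-1|\le C\kappa,\qquad \sum_lc_l(c_l^\alpha/c_l-1)^2\le C\kappa .
\]
Until the path leaves the tame states, $\log R^\alpha$ is thus the sum of a drift of rate $O(\kappa)$ and a martingale whose jumps and variation rate are $O(\kappa)$. So w.o.p. $|\log R^\alpha_s|\le2\delta$ for all $\alpha$ and all $s\le t_*$ up to that time.

Let $\varsigma$ be the minimum of $t$ and the first time at which this bound fails or $X$ is not good. For $x\in\cG$, neither happens by time $t$, w.o.p. Let $R_s$ denote coordinatewise multiplication by $(R_s^\alpha)_\alpha$, and define
\[
\dot{\mathcal Y}_s=\mathcal Y_sR_s\mathcal K(X_s)R_s^{-1},\qquad \mathcal Y_0=I,\qquad \mathcal M_s=\mathcal Y_sR_s .
\]
The process $R_s^\alpha v_\alpha(t-s,X_s)$ has drift $R_s^\alpha(L^\alpha v_\alpha-\partial_tv_\alpha)=-R_s^\alpha((\mathcal Kv)_\alpha+\Theta_\alpha)$. Since $\mathcal Y$ is absolutely continuous, $\mathcal M_sv(t-s,X_s)$ has drift $-\mathcal M_s\Theta$. Hence
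\begin{equation}\label{fk}
v(t,x)=\E_x\Big[\mathcal M_\varsigma v(t-\varsigma,X_\varsigma)+\int_0^\varsigma\mathcal M_s\Theta(t-s,X_s)\,ds\Big].
\end{equation}

For \eqref{e1}, $R_s\mathcal KR_s^{-1}$ differs from $A-I$ by $O(\delta)$ in $*$-norm before time $\varsigma$. Lemma \ref{lem:prop} gives $\|\mathcal M_s\|_*\le Ce^{-cs}$ for $s\le\varsigma$. The case $s=\varsigma$ is included because the last jump starts from a good state. The exceptional event contributes $\negl\cdot\|G\|_\infty$ to \eqref{fk}, and \eqref{g1} follows.

At good states, $R_s\mathcal KR_s^{-1}\one=-(1-\lambda)\one+O(\eta)$, and $1-\lambda\ge\gamma$ by (C3). So
\[
\frac d{ds}\mathcal Y_s\one=-(1-\lambda)\mathcal Y_s\one+O(\eta e^{-cs}).
\]
Since $R_t\nabla f(X_t)=\one+O(\eta)$ outside the exceptional event, we obtain \eqref{g2}.

For \eqref{e2}, take $G=f$ and start at $Y$. We also stop when $X$ leaves $\cG'$. By stationarity and Markov's inequality, w.o.p. the conditional probability of this, given $Y$, is negligible.

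Equip the matrices $U$ with the norm $\|U\|_\infty$. The propagator of $\mathcal K$ is $U\mapsto M_{s,t}UM_{s,t}^{\sf T}$, which has norm at most $\|M_{s,t}\|_*^2$. Entrywise multiplication by $R_s^{\pm1}$ is within $O(\delta)$ of the identity. Thus $\mathcal M_s$ again has norm at most $Ce^{-cs}$.

At a state in $\cG'$, \eqref{g2} bounds all entries of $u(t)$ and $U(t)$ by $Ce^{-ct}+\negl$. By \eqref{A} and \eqref{A2}, $p\|\Theta(t)\|_\infty\le Ce^{-ct}+\negl$ there. Also $p\|\nabla^2f\|_\infty\le C$ at tame states. Substituting in \eqref{fk} gives the bound $C(1+t)e^{-ct}+\negl$, which proves \eqref{g3}.
\end{proof}

Let $G$ be polynomially bounded in $N$. By \eqref{g1}, $\nabla\sP_{t_*}G$ is negligible on $\cG$. Telescoping along $Y^{[0]},\dots,Y^{[N]}$ shows that
\begin{equation}\label{const}
\Var\sP_{t_*}G(Y)=\negl .
\end{equation}
Now $\Var G(Y)=\Var\sP_{t_*}G(Y)+2\int_0^{t_*}\mathcal E(\sP_tG,\sP_tG)\,dt$. Using (C2), \eqref{g1} with $r=2$, and stationarity, we obtain the approximate Poincar\'e inequality
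\begin{equation}\label{poin}
\Var G(Y)\le Cp\,\E\|\nabla G(Y)\|_2^2+\negl .
\end{equation}

\step{Step 6: Stein's method.}
Put $h=\int_0^{t_*}\sP_tf\,dt$, so that $-Lh=f-\sP_{t_*}f$. By \eqref{const}, every polynomially bounded $G$ satisfies
\begin{equation}\label{stein}
\E[(f-\mu)G]=\mathcal E(h,G)+\negl=\sum_i\E\big[(1-Y_i)q_i\,\Delta_ih\,\Delta_iG\big]+\negl .
\end{equation}
Define
\[
\tau(x)=\sum_j(1-x_j)q_j(x)\,\Delta_jh(x)\,\Delta_jf(x).
\]
On $\cG$, \eqref{g2} gives $\Delta_jh=(1-\lambda)^{-1}+o(1)$, and $1-\lambda\asymp1$. Taking $G=f-\mu$ in \eqref{stein}, we get
\[
\sigma^2=\E\tau+\negl\sim Np(1-p)/(1-\lambda).
\]
By the product rule, \eqref{A} and \eqref{g3}, w.o.p.
\[
|\Delta_i\tau(Y)|\le C+C\sum_j\big(|A_{ij}|+p|\Delta_i\Delta_jh|+p\,\partial_{ij}P\big)\le C .
\]
Thus \eqref{poin} gives $\Var\tau(Y)\le CNp$, and so
\begin{equation}\label{tau}
\E|\tau(Y)-\sigma^2|\le C\sigma .
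\end{equation}

Define the random function
\[
\mathsf K(u)=\sigma^{-1}1\{Y\in\cG\}\sum_i(1-Y_i)q_i\,\Delta_ih\ 1\{0\le u<\Delta_if/\sigma\}.
\]
It satisfies $0\le\mathsf K\le C\sigma1_{[0,2/\sigma]}$. On $\{Y\in\cG\}$ we have $\int\mathsf K=\tau/\sigma^2$, and $\mathsf K\ge c\sigma$ on $[0,1/(2\sigma)]$. For bounded Lipschitz $\psi$, \eqref{stein} becomes
\begin{equation}\label{kern}
\E[W\psi(W)]=\E\int\mathsf K(u)\psi'(W+u)\,du+\negl\cdot\|\psi\|_\infty .
\end{equation}
Together with \eqref{tau}, this yields
\begin{equation}\label{err}
|\E[W\psi(W)-\psi'(W)]|\le\frac{C(\|\psi\|_\infty+\|\psi'\|_\infty)}\sigma+C\sigma\int_0^{2/\sigma}\E|\psi'(W+u)-\psi'(W)|\,du .
\end{equation}
For a $1$-Lipschitz test function, the solution of the normal Stein equation satisfies $\|\psi\|_\infty,\|\psi'\|_\infty,\|\psi''\|_\infty\le2$ \citep[Lemma 2.4]{CGS}. This proves the Wasserstein bound.

For the Kolmogorov bound, first apply \eqref{kern} with $\psi'=1_{[z-2/\sigma,\,z+1/\sigma]}$ and $|\psi|\le3/\sigma$. This gives
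\[
\PP(z-2/\sigma\le W\le z)\le C/\sigma\qquad(z\in\mathbb R).
\]
Now let $\psi$ be the bounded solution of $\psi'(w)=w\psi(w)+1\{w\le z\}-\PP(Z\le z)$. Then $\|\psi\|_\infty,\|\psi'\|_\infty\le1$ \citep[Lemma 2.3]{CGS}. For $u\ge0$,
\[
|\psi'(W+u)-\psi'(W)|\le(|W|+1)u+1\{z-u<W\le z\}.
\]
Inserting this in \eqref{err} completes the proof of \eqref{be}.

For the rest of the proof, $f(x)=|x|$. Then $W$ lies on a lattice of span $1/\sigma$. Its distribution function is constant on an open interval of length $1/\sigma$ inside $[0,2/\sigma]$, so $\dK(W,Z)\ge c/\sigma$. The distance to the lattice, used as a test function, gives $\dW(W,Z)\ge c/\sigma$.

For \eqref{tv} we argue as in translated Poisson approximation \citep{Rol}. Let $\nu=\mu-s\in[\sigma^2,\sigma^2+1)$ and $\mathcal B\subset\mathbb Z_+$. Let $\psi$ vanish on the nonpositive integers and solve
\[
\nu\psi(l+1)-l\psi(l)=1_{\mathcal B}(l)-\mathrm{Poisson}(\nu)(\mathcal B)\qquad(l\ge0).
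\]
Then $|\psi|\le1$ and $|\psi(l+1)-\psi(l)|\le1/\nu$ \citep[Lemma 1.1.1]{BHJ}. Apply \eqref{stein} to $G=\psi(|x|-s)$. This gives
\[
\big|\PP(|Y|-s\in\mathcal B)-\mathrm{Poisson}(\nu)(\mathcal B)\big|\le\frac{\E|\nu-\tau|}\nu+\PP(|Y|<s)+\negl\le\frac C\sigma,
\]
by \eqref{tau} and Chebyshev's inequality.

\step{Step 7: The mean and the variance.}
Non-tame states make only negligible contributions below. If $R$ has nonnegative coefficients, then domination by a product vector and the orthogonal expansion of $R$ give $\E R(Y)^2\le CR(p)\max_S\partial_SR(p)$. Hence
\begin{equation}\label{sq}
p\sum_j\E\big(\partial_{ij}P(Y+p)\big)^2\le C/\Lambda .
\end{equation}
Let $\ell_i=\sum_jD_{ij}$, with $D=p(1-p)\nabla^2g$ as before. At tame states, the $j$th derivatives of $\partial_ig$, $q_i/p$ and $\ell_i$ are all $O(\partial_{ij}P(x+p))$. By \eqref{poin} and \eqref{sq}, these three variables have variance $O(1/\Lambda)$.

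Let $\tilde p=\E Y_i=\E q_i$, so that $\tilde p\sim p$. For $|S|\le d$, the conditional probability that $Y_i=1$ for all $i\in S$, given the coordinates outside $S$, equals
\[
\prod_{i\in S}q_i(Y)\cdot\exp\Big\{O\Big(\sum_{S'\subset S,\,|S'|\ge2}\partial_{S'}P(Y)\Big)\Big\}.
\]
The sum in the exponent is $O(\kappa)$ at tame states and has mean $O(1/\Lambda)$. Using the variance bound for $q_i/p$, we get
\begin{equation}\label{mono}
\E\prod_{i\in S}Y_i=\tilde p^{|S|}+O(p^{|S|}/\Lambda).
\end{equation}
It follows that $\E\partial_ig(Y)=\partial_ig(\tilde p)+O(1/\Lambda)$. Taylor's formula then gives
\[
\tilde p=q_i(\tilde p)+O(p/\Lambda)=p+(\lambda+o(1))(\tilde p-p)+O(p/\Lambda).
\]
So $\tilde p=p(1+O(1/\Lambda))$, which is the formula for the mean.

Put $v_i=q_i(1-q_i)/(p(1-p))-1$. By the preceding estimates and \eqref{mono},
\[
|\E v_i|+\E v_i^2+|\E\ell_i-\lambda|+\E(\ell_i-\lambda)^2\le C/\Lambda .
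\]
Let $r(x)=\sum_jq_j(x)-\lambda|x|$. By \eqref{A},
\[
\Delta_ir=(\ell_i-\lambda)+(Dv)_i+O\Big(p\sum_j(\partial_{ij}P)^2\Big).
\]
At tame states the last term is bounded, and $\|D\|_\op\le C$. Moreover, $\sum_i(Dv)_i=\sum_j\ell_jv_j$. Together with \eqref{sq}, these facts give
\[
\sum_i\E(\Delta_ir)^2=O(N/\Lambda),\qquad \sum_i\E[(1+v_i)\Delta_ir]=O(N/\Lambda).
\]
The first bound and \eqref{poin} imply $\Var r=O(Np/\Lambda)$.

Finally, let $\Xi=\sum_i(Y_i-q_i)=(1-\lambda)|Y|-r$. For every $G$,
\[
\Cov(\Xi,G)=p(1-p)\sum_i\E[(1+v_i)\Delta_iG].
\]
Thus $\Cov(\Xi,r)=O(Np/\Lambda)$ and $\Cov(\Xi,|Y|)=Np(1-p)(1+O(1/\Lambda))$. The identity
\[
(1-\lambda)^2\sigma^2=(1-\lambda)\Cov(\Xi,|Y|)+\Cov(\Xi,r)+\Var r
\]
now proves \eqref{mv}. \hfill$\square$

\section{Proof of Theorem \ref{thm:ergm}}\label{sec:pfergm}

We apply Theorem \ref{thm:gen} with $\cI$ the set of pairs of vertices, $g$ the exponent in \eqref{ergm}, $\theta=2\beta_1$ and $\Lambda=c\Lambda_n$. Relabeling the vertices preserves $g$ and acts transitively on $\cI$. Take
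\[
f(x)=|x|,\qquad P(x)=f(x)+\sum_{j\ge2}|\beta_j|n^{2-v_j}|\Hom(H_j,G_x)|,
\]
where each count is regarded as a multilinear polynomial. Recall that $p\asymp\rho_n$ and $p\to\rho a<1$.

\step{Step 1: Conditions (C1) and (C2).}
Let $S\subset\cI$ form the graph $J$. The derivative $\partial_S$ of the $j$th summand of $P$ vanishes unless $J$ is isomorphic to a subgraph of $H_j$. In that case its value at $p$ is $O(|\beta_j|n^{2-v(J)}p^{e_j-e(J)})$. This is $O(1)$ for $|S|=1$, by (A1), and $O(\omega_{j,J})$ for $|S|\ge2$.

By homogeneity, applying $p\sum_l\partial_l$ multiplies this value by $e_j-e(J)$, so only proper subgraphs contribute. Hence (A3) gives (C1). Also $\partial_ig(p)=2\Phi_\beta(p)+O(1/n)$. Since $\varphi_\beta(p)=p$, this and (A2) give (C2).

\step{Step 2: Condition (C3).}
Homogeneity gives $\lambda=\varphi_\beta'(p)+O(1/n)\to\varphi'(a)$. The matrix $\bar A$ has zero diagonal and takes one value on pairs of adjacent edges and one on pairs of disjoint edges. The second value is $O(n^{-2})$. The first is
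\[
\frac{p(1-p)}n\sum_{j\ge2}\beta_jp^{e_j-2}\sum_{x\in V(H_j)}d_x(d_x-1)+O(n^{-2})=\frac{\chi'(a)+o(1)}n .
\]
Let $\mathsf A$ be the adjacency matrix of the line graph of the complete graph. Its eigenvalues are $2n-4$, $n-4$ and $-2$. The corresponding projections are the averaging matrix $\Pi_0$ and
\[
\Pi_1=\frac{\mathsf A+2I-2(n-1)\Pi_0}{n-2},\qquad \Pi_2=I-\Pi_0-\Pi_1 .
\]
All three have bounded norm $\|\cdot\|_\infty$. Since $\bar A$ lies in the span of $I$, $\mathsf A$ and $\Pi_0$,
\[
\bar A=\lambda\Pi_0+(\chi'(a)+o(1))\Pi_1+o(1)\Pi_2 .
\]
Now (C3) follows from $\varphi'(a)<1$ and $\chi'(a)<1$.

\step{Step 3: Condition (C4).}
Let $w$ be a sequence as in (C4). Let $\tilde w$ be the step function on $[0,1]^2$ with values $w_{uv}/\rho_n$, and zero on the diagonal blocks. It is uniformly bounded. By (A1),
\[
\cF(w)=n^2\rho_n(\cL(\tilde w)+o(1)),\qquad \cF(p)=n^2\rho_n(\cL(a)+o(1)).
\]
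Hence $\cL(\tilde w)\to\cL(a)$.

Up to relabeling, uniformly bounded kernels form a compact space in the cut distance, and homomorphism densities are continuous on it \citep[Theorem 9.23 and Lemma 10.23]{Lov}. The convex functional $\int I_\rho$ is weakly lower semicontinuous, so $\cL$ is upper semicontinuous on this space. By (A4), $\|\tilde w-a\|_\square\to0$, where $\|\cdot\|_\square$ is the cut norm.

We upgrade this to uniform convergence. For vertices $u\ne v$, put
\[
r_u=\int\tilde w(u,z)\,dz,\qquad r_{uv}=\int\tilde w(u,z)\tilde w(v,z)\,dz .
\]
The derivative $\partial_{uv}g(w)$ is a sum over the oriented edges $(x,y)$ of the graphs $H_j$, with $x$ mapped to $u$ and $y$ to $v$. In each term, the edges meeting $x$ or $y$ give bounded functions of single variables. So every other edge may be replaced by the constant $a$, with error $O(\|\tilde w-a\|_\square)$ uniformly in $u,v$.

Let $k_{xy}$ be the number of common neighbors of $x$ and $y$. We obtain $\partial_{uv}g(w)=\log\rho_n+\Gamma(r_u,r_v,r_{uv})+o(1)$, where
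\[
\Gamma(r,r',r'')=\sum_{j=1}^kb_j\sum_{(x,y)}r^{d_x-1-k_{xy}}\,(r')^{d_y-1-k_{xy}}\,(r'')^{k_{xy}}\,a^{e_j-d_x-d_y+1}.
\]
Since $\|q(w)-w\|_\infty=o(p)$, it follows that, uniformly in $u\ne v$,
\begin{equation}\label{row}
\tilde w(u,v)=\Psi_\rho\big(\Gamma(r_u,r_v,r_{uv})\big)+o(1).
\end{equation}
Note that $\Psi_\rho(\Gamma(r,a,ar))=\chi(r)$. The cut norm estimate also gives
\[
\int\big(|r_v-a|+|r_{uv}-ar_u|\big)\,dv=o(1),
\]
uniformly in $u$. By \eqref{row}, $\int|\tilde w(u,v)-\chi(r_u)|\,dv=o(1)$. In particular, $r_u-\chi(r_u)=o(1)$ uniformly in $u$.

The numbers $r_u$ are bounded and $\chi$ has a unique fixed point, so $r_u\to a$ uniformly. Therefore all rows of $\tilde w$ converge uniformly to $a$ in $L^1$, and $r_{uv}\to a^2$ uniformly. A second use of \eqref{row} gives $\max_{u\ne v}|\tilde w(u,v)-a|\to0$. This is (C4).

\step{Step 4: Conclusion.}
Theorem \ref{thm:gen} now gives \eqref{main} and the total variation bound. Since $\lambda=\varphi_\beta'(p)+O(1/n)$ and $\Lambda_n\le n$, \eqref{mv} gives the stated mean and variance. Replacing $\hat\sigma_n$ by $\sigma_n$ changes either distance by at most $C|\hat\sigma_n/\sigma_n-1|$, which proves \eqref{explicit}. \hfill$\square$

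\begin{proof}[Proof of Corollary \ref{cor:sub}]
Take instead
\[
f(x)=\frac{|\Hom(H,G_x)|}{2e\,(n-2)(n-3)\cdots(n-v+1)\,p^{e-1}},
\]
so that $\partial_if(p)=1$. Use this $f$ in $P$, and take $\Lambda=(\log N)^{100d}$. If $S$ forms a copy of $J\subset H$, then $\partial_Sf(p)=O(n^{2-v(J)}p^{1-e(J)})$. So Step 1 applies under the stated assumptions. Steps 2 and 3 do not involve $f$, and Theorem \ref{thm:gen} gives the result.
\end{proof}

\end{document}
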